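\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\tr}{tr}

\title{Tay's Theorem for All Point Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Tay proved that a generic body-bar framework in $\mathbb{R}^3$ is isostatic if and only if its graph is $(6,6)$-tight. We extend this to frameworks that are generic subject to an arbitrary finite point group, with no symmetry imposed on motions or stresses. If the group acts freely, the framework is stress-free exactly when its group-labeled quotient satisfies $|F|\leq 6|V(F)|-6+\alpha(\langle F\rangle)$ for an explicit function $\alpha$ on subgroups. For an arbitrary action, it is isostatic exactly when its symmetry-extended mobility count is zero and the count of every symmetric subgraph is a character. This answers a question of Guest, Schulze and Whiteley, including for the non-Abelian groups. Both conditions can be checked in polynomial time.
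\end{abstract}

\section{Symmetric Body-Bar Frameworks}
A {\em body-bar framework} in $\mathbb{R}^3$ consists of a finite loopless multigraph $\tilde G$, whose vertices stand for rigid bodies, and two distinct points $p_{e,u},p_{e,v}$ for each edge $e=uv$, the ends of a bar. Let $b_e=(p_{e,v}-p_{e,u},\,p_{e,u}\times p_{e,v})$ be the Pl\"ucker vector of the bar. An {\em infinitesimal motion} assigns a linear form $M_v$ on $\mathbb{R}^6$ to each vertex so that
\begin{equation}\label{eq:motion}
(M_u-M_v)(b_e)=0\qquad(e=uv\in E(\tilde G)).
\end{equation}
The framework is {\em stress-free} if these equations are independent. It is {\em isostatic} if, in addition, every motion is constant.

\begin{theorem}[Tay~\cite{tay}]
A generic body-bar framework is stress-free if and only if $|F|\leq 6|V(F)|-6$ for every nonempty $F\subseteq E(\tilde G)$.
\end{theorem}

Symmetric frameworks are not generic. Let a finite group $\Gamma\subseteq O(3)$ act on $\tilde G$, and call a framework {\em $\Gamma$-symmetric} if $p_{\gamma e,\gamma v}=\gamma p_{e,v}$ for all $\gamma\in\Gamma$. We say that $\tilde G$ is {\em $\Gamma$-independent} (resp.\ {\em $\Gamma$-isostatic}) if some $\Gamma$-symmetric framework on $\tilde G$ is stress-free (resp.\ isostatic). Almost all of them then have this property.

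The system (\ref{eq:motion}) splits into one block for each irreducible representation of $\Gamma$. The block of the trivial representation describes {\em forced} symmetry. Tanigawa~\cite{t} characterized its rank by a count on the quotient graph, and the corresponding global rigidity problem is solved in~\cite{ckst}. Schulze and Tanigawa~\cite{st} treated all blocks for the groups $\mathbb{Z}_2\times\dots\times\mathbb{Z}_2$ acting freely on the bodies. For bar-joint frameworks in the plane, the blocks of cyclic groups led to the count matroids of Ikeshita and Tanigawa~\cite{it}. In all these blocks an orbit of bars contributes at most one row. For a non-Abelian group it can contribute up to five rows that share the same parameters, and the usual matroid union argument~\cite{w} does not apply. To our knowledge no characterization covering these groups was known.

In this paper we show that a single count controls all blocks at once. Suppose first that $\Gamma$ acts freely on the vertices and edges. Then $\tilde G$ is encoded by a {\em $\Gamma$-labeled graph} $(G,\psi)$. Its vertices are the pairs $(\gamma,v)$ with $\gamma\in\Gamma$ and $v\in V(G)$, and an arc $e=(u,v)$ with label $g=\psi(e)$ stands for the edges joining $(\gamma g,u)$ to $(\gamma,v)$. Reversing an arc inverts its label. For a connected $F\subseteq E(G)$ let $\langle F\rangle$ be the group of labels of closed walks in $F$ at a vertex, which is determined up to conjugacy. A subgroup of $O(3)$ is {\em improper} if it is not a group of rotations. Define
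\[
\alpha(H)=\begin{cases}
0&\text{if $H$ is trivial},\\
2&\text{if $H$ is generated by a half-turn},\\
3&\text{if $H$ is improper of order two},\\
4&\text{if $H$ is improper of order four, or a cyclic}\\
&\text{or dihedral rotation group of order at least three},\\
5&\text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{thm:free}
Let a finite group $\Gamma\subseteq O(3)$ act freely on $\tilde G$, with quotient $(G,\psi)$. Then $\tilde G$ is $\Gamma$-independent if and only if
\begin{equation}\label{eq:count}
|F|\leq 6|V(F)|-6+\alpha(\langle F\rangle)
\end{equation}
for every nonempty connected $F\subseteq E(G)$.
\end{theorem}

An isostatic framework usually has fixed bodies or bars, so we next allow any action. Let $H$ be a subgroup of $\Gamma$ and $X$ a nonempty $H$-invariant subgraph of $\tilde G$. Write $v_\gamma(X)$ and $e_\gamma(X)$ for the numbers of vertices and edges of $X$ fixed by $\gamma$. The {\em symmetry-extended mobility count} (see~\cite{gf,gsw}) is
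\[
\mob_{X,H}(\gamma)=(1+\det\gamma)(\tr\gamma)\,(v_\gamma(X)-1)-e_\gamma(X)\qquad(\gamma\in H).
\]
In a stress-free symmetric framework, $\mob_{X,H}$ is the character of $H$ on the motions of $X$ modulo the constant ones. (We regard $0$ as a character.) Guest, Schulze and Whiteley~\cite{gsw} used this count to derive necessary conditions for a symmetric body-bar framework to be isostatic. They asked when such conditions are sufficient, and gave initial results and conjectures. The following theorem answers their question for every point group.

\begin{theorem}\label{thm:iso}
Let a finite group $\Gamma\subseteq O(3)$ act on $\tilde G$. Then $\tilde G$ is $\Gamma$-isostatic if and only if
\begin{description}
\item[(m1)] $\mob_{\tilde G,\Gamma}=0$, and
\item[(m2)] $\mob_{X,H}$ is a character of $H$ for every subgroup $H$ of $\Gamma$ and every nonempty $H$-invariant subgraph $X$.
\end{description}
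\end{theorem}

For the trivial group these are Tay's conditions. Theorem~\ref{thm:free} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:iso} in Section~\ref{sec:fixed}. A rigid symmetric framework need not contain an isostatic one with the same symmetry, and we do not determine the rank of overbraced frameworks.

\section{Examples of Counts}
We use Schoenflies notation, and write $\Gamma^+$ for the group of rotations in $\Gamma$.

\medskip
\noindent{\it Example 1.}
Let $\Gamma$ be the icosahedral rotation group, and take one free orbit of 60 bodies. Then $G$ has a single vertex. By Theorem~\ref{thm:free}, a set of loops is $\Gamma$-independent if and only if it has at most five members, no label is the identity, no half-turn labels three loops, and no cyclic or dihedral subgroup contains the labels of five loops.

\medskip
\noindent{\it Example 2.}
Condition (m2) cannot be restricted to subgraphs that are tight for Tay's count. Let $\Gamma=C_7=\langle g\rangle$. Take an orbit of seven bodies with loops labeled $g,g,g^2,g^2,g^3$, and join it to a fixed body by one orbit of bars. This graph has 8 vertices and 42 edges, and it satisfies Tay's count and (m1). The seven bodies span 35 edges, one fewer than Tay's count allows. However, five loops violate (\ref{eq:count}), so every symmetric framework has a stress.

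\medskip
\noindent{\it Example 3.}
The count (\ref{eq:count}) has the form studied in~\cite{t,it}. By Tanigawa's theorem~\cite[Theorem~1.1]{it} it defines a matroid if
$\alpha(A)+\alpha(B)\geq\alpha(A\cap B)+\alpha(\langle A,B\rangle)$
for all subgroups $A,B$. Take incomparable $A,B$ with $\alpha(A)\leq\alpha(B)$. The inequality is immediate from the definition unless $\alpha(A\cap B)=\alpha(A)=\alpha(B)=4$. In that case $A$ and $B$ are cyclic or dihedral rotation groups. Either they generate another such group, or they meet in $D_2$ and generate the octahedral group. Thus the $\Gamma$-independent sets of edge orbits form a matroid whenever $\Gamma^+$ is not octahedral.

The exception is real. Let $x,y$ be the half-turns about the first two coordinate axes, and let $a,a'$ be quarter-turns about the third and first axes. Among six loops labeled $x,x,y,y,a,a'$, both $\{x,x,y,y\}$ and $\{x,x,y,a,a'\}$ are maximal sets satisfying (\ref{eq:count}).

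\section{Pinned Graphs}
In this section we record some properties of orbits of lines, and introduce the systems on which the induction will run.

\subsection{Orbits of generic lines}
Let $W=\C^3\oplus\C^3$, with $\gamma(d,\omega)=(\gamma d,(\det\gamma)\gamma\omega)$. The Pl\"ucker vectors of real bars are Zariski dense in the irreducible cone $\LL=\{(d,\omega):d\cdot\omega=0\}$, so we may work with complex bars in $\LL$. The form $d\cdot\omega$ has rank six. We denote its polar form by $\langle\cdot,\cdot\rangle$, and call $b,b'$ {\em skew} if $\langle b,b'\rangle\neq0$.

An {\em eigenspace} of a subgroup $H$ is a nonzero space $\{n\in W^*:\gamma n=\chi(\gamma)n\text{ for }\gamma\in H\}$, where $\chi$ is a one-dimensional character. It is {\em large} if its dimension is at least three. The decomposition $W\simeq\C^3\oplus(\C^3\otimes\det)$ gives the following facts.
\begin{description}
\item[(e1)] Only the trivial group and groups of order two have large eigenspaces. A half-turn $h$ has a four-dimensional eigenspace $T_h$, formed by the coordinates transverse to its axis, and a two-dimensional one $L_h$.
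\item[(e2)] If $H$ has two eigenspaces of dimension at least two whose characters do not differ by $\det$, then $H$ is $D_2$ or a nontrivial cyclic rotation group.
\item[(e3)] $6-\alpha(H)$ is the largest dimension of an eigenspace of $H$, or $1$ if there is none.
\end{description}
For a two-dimensional eigenspace $L$, let $S(L)$ be the group of elements of $\Gamma$ that act on $L$ as scalars. If $L$ is an eigenspace of a rotation group, then $L\simeq\ell\oplus\ell$ for a line $\ell\subseteq\C^3$, and $S(L)$ consists of the rotations preserving $\ell$.

Let $\Bbbk$ be the algebraic closure of the field generated by the entries of $\Gamma$. Fix points $c_1,c_2,\dots$ of $\LL$ that are generic and independent over $\Bbbk$, and put $\Omega=\{\gamma c_i:\gamma\in\Gamma,\ i\geq1\}$. The group $\Gamma$ acts freely on $\Omega$. A nonzero linear form defined over $\Bbbk$ vanishes nowhere on $\Omega$, and one defined over $\Bbbk(c_i)$ vanishes nowhere on $\Omega\setminus\Gamma c_i$.

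\begin{lemma}\label{lem:orbit}
Let $s\in\Omega$ and let $H$ be a subgroup of $\Gamma$.
\begin{enumerate}
\item[(i)] Distinct elements of $\Gamma^+s$ are skew.
\item[(ii)] Let $L$ be a two-dimensional eigenspace and let $0\neq n\in L$ vanish on $s$. Then the zeros of $n$ in $\Omega$ are exactly $S(L)s$.
\item[(iii)] For $P\subseteq\Omega$, the annihilators of $P$ in the eigenspaces of $\chi$ and $\chi\det$ have the same dimension.
\item[(iv)] The annihilator of $Hs$ is a sum of one-dimensional representations of $H$.
\item[(v)] Let $h$ be a half-turn and $\emptyset\neq P\subseteq S(L_h)s$. If the annihilator $N$ of $P$ in $T_h$ has dimension at least two, then $N$ annihilates no element of $\Omega\setminus S(L_h)s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $s=(d,\omega)$. We use the fact that a quadratic form over $\Bbbk$ vanishing at $s$ is a multiple of $d\cdot\omega$, and so is zero if its rank is at most four.

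(i) For a rotation $\gamma\neq1$ we have $\langle s,\gamma s\rangle=d\cdot(\gamma+\gamma^{\top})\omega$, and $\gamma+\gamma^\top$ is not scalar.

(ii) Let $n_1,n_2$ be a basis of $L$ over $\Bbbk$. A zero of $n$ has the form $\gamma s$, with $n_1(s)n_2(\gamma s)=n_2(s)n_1(\gamma s)$. This identity then holds on $W$, and unique factorization gives $\gamma\in S(L)$. The converse is clear.

(iii) The map $\sigma(d,\omega)=(\omega,d)$ preserves $\LL$ and satisfies $\sigma\gamma=(\det\gamma)\gamma\sigma$. It exchanges the two eigenspaces and sends $(c_i)$ to another generic sequence.

(iv) An irreducible representation $\tau$ of dimension at least two occurs at most twice in $W$. Suppose that a nonzero $H$-map $W\to\tau$ kills $s$. Then $\tau$ occurs twice and the two $\tau$-components of $s$ are proportional. So a $2\times2$ minor, which is a quadratic form of rank four, vanishes at $s$. This is impossible.

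(v) Take the third axis as the axis of $h$. The transverse coordinates of a vector form a $2\times2$ matrix $C$. Let $B$ be that of $s$, and write the elements of $T_h$ as $C\mapsto\tr(QCB^{-1})$. The elements of $P$ have matrices $A_iB$ with $A_i\in O(2)$, so $N$ corresponds to $\mathcal{Q}=\{Q:\tr(QA_i)=0\text{ for all }i\}$, which is defined over $\Bbbk$. A zero of $N$ in $\Omega$ has the form $\gamma s$. If $(A\ a)$ is the upper $2\times3$ block of $\gamma$ and $D={\rm diag}(1,\det\gamma)$, then
\[
\tr(QABDB^{-1})+(d_3,\omega_3)DB^{-1}Qa=0\qquad(Q\in\mathcal Q).
\]
This is an identity on $\LL$. Replacing $(d_3,\omega_3)$ by $(td_3,\omega_3/t)$ shows that $Qa=0$. If $a\neq0$, then $\mathcal{Q}$ consists of all matrices $qr^\top$ for a fixed nonzero $r\perp a$, and $r^\top A_i=0$, which is absurd. So $a=0$, and $\gamma$ preserves the axis. If $\det\gamma=-1$, the matrices $BDB^{-1}$ span the traceless matrices, so $QA$ is scalar and $\dim\mathcal Q\leq1$. Hence $\gamma\in S(L_h)$.
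\end{proof}

\subsection{Feasibility}
Fix a finite-dimensional representation $\rho:\Gamma\to GL(R)$. For $m\in{\rm Hom}(W,R)$ put $(g\cdot m)(b)=\rho(g)m(g^{-1}b)$.

A {\em pinned graph} is a $\Gamma$-labeled graph with a linearly independent set $P_v\subseteq\Omega$ of {\em pins} at each vertex, such that $v$ has in-degree $6-|P_v|$. Let $K_v$ be the span of $P_v$. Each arc also carries a map $\pi_e\in{\rm End}(R)$, which must be the identity unless the head of $e$ has five pins. The arc is {\em ordinary} if $\pi_e$ is the identity. Bars $b_e\in\LL$ define a square linear system in unknowns $m_v\in{\rm Hom}(W,R)$ with $m_v(K_v)=0$:
\begin{equation}\label{eq:system}
m_v(b_e)=\pi_e\,(g\cdot m_u)(b_e)\qquad(e=(u,v),\ g=\psi(e)).
\end{equation}
The pinned graph is {\em nonsingular} if, for some (equivalently, generic) bars, the only solution is zero.

If $R=\C^\Gamma$ is the right regular representation and all arcs are ordinary, the substitution $m_v(b)(\gamma)=M_{(\gamma,v)}(\gamma b)$ turns (\ref{eq:system}) into (\ref{eq:motion}). A pin then represents an orbit of bars to the ground.

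{\em Switching} at $v$ by $\gamma$ replaces $m_v$ by $\gamma\cdot m_v$ and $P_v$ by $\gamma P_v$, and changes the data on the incident arcs accordingly. Switching gives an equivalent system, and so does reversing a directed cycle of ordinary arcs.

Subgraphs always have at least one vertex. An arc {\em enters} a subgraph $X$ if it is not in $E(X)$ and its head is in $V(X)$. The number of such arcs is
\[
\delta(X)=\sum_{v\in V(X)}(6-|P_v|)-|E(X)|,
\]
which is a modular function of $X$.

To {\em normalize} a connected subgraph $X$ at $v$ is to switch at its other vertices so that a spanning tree has identity labels. The labels of $X$ then generate a group $H(X)$. The {\em kernels} of $X$ are the annihilators of the pins of $X$ in the eigenspaces of $H(X)$. They do not depend on the tree, and changing $v$ moves them by an element of $\Gamma$. Each kernel of $X$ lies in a kernel of any connected subgraph of $X$, when both are normalized at a common vertex.

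A pinned graph is {\em feasible} if every connected subgraph $X$ satisfies
\begin{itemize}
\item $\delta(X)\geq\dim U$ for each kernel $U$ of $X$, and
\item $\delta(X)\geq1$ if $X$ has no pins.
\end{itemize}
A connected subgraph is {\em flat} if $gK_u=K_v$ for each of its arcs $(u,v)$ with label $g$. After normalization its spaces $K_v$ all equal one $H(X)$-invariant space.

We shall use two classical results. The first is Rado's theorem~\cite{rado} (see also~\cite{lovflats}).

\begin{lemma}\label{lem:rado}
Let $A_1,\dots,A_n$ be subsets of a vector space such that any $j$ of them together span at least $j$ dimensions. Then there are linearly independent $a_i\in A_i$.
\end{lemma}

The second is Hakimi's theorem~\cite{hakimi}. A graph has an orientation with in-degrees at most $k_v$ if and only if $|E(X)|\leq\sum_{v\in V(X)}k_v$ for every subgraph $X$.

\begin{proposition}\label{prop:pins}
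Let $(G,\psi)$ satisfy (\ref{eq:count}). Place distinct points $c_i$ as pins so that every subgraph $X$ has at most $6|V(X)|-|E(X)|$ pins, with equality for $G$. Then some orientation makes $G$ a feasible pinned graph.
\end{proposition}
\begin{proof}
Hakimi's theorem gives the orientation. If a connected $X$ has $p$ pins, then $\delta(X)\geq\max\{0,6-\alpha(H(X))-p\}$. The pins are independent generic points, so each of them lowers the dimension of every nonzero kernel by one. Now use (e3).
\end{proof}

\section{Main Theorem}\label{sec:main}
Theorem~\ref{thm:free} is a consequence of the following statement, which holds for every representation $\rho$.

\begin{theorem}\label{thm:pinned}
Every feasible pinned graph is nonsingular.
\end{theorem}

The idea is to place each bar on a line whose motion is already known, so that the system becomes triangular whatever $\rho$ is. Without labels this is a packing of rooted trees, as in Katoh and Tanigawa~\cite{kt}. Our use of a minimal blocker follows Lov\'asz's proof~\cite{lovbranch} of Edmonds' branching theorem and its matroid version by Durand de Gevigney, Nguyen and Szigeti~\cite{dns}. Labels cause two new difficulties. A flat subgraph can block a step, and two blockers can belong to incompatible characters. These are handled in Subsections~\ref{subsec:flat} and~\ref{subsec:exist}.

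Let $e=(u,v)$ have label $g$. A pair $(e,s)$ is {\em admissible} if $s\in gP_u\setminus K_v$ and $|P_u|\geq|P_v|$. The {\em move} $(e,s)$ deletes $e$ and adds $s$ to $P_v$. Taking $b_e=s$ turns the equation of $e$ into $m_v(s)=0$. So a pinned graph is nonsingular if the result of a move is.

A connected subgraph $X$, normalized at $v$, {\em blocks} $(e,s)$ if $e$ enters $X$ and some kernel $U$ with $\dim U=\delta(X)$ annihilates $s$. It is a {\em large} blocker if $U$ lies in a large eigenspace. A move that is not blocked preserves feasibility.

\begin{lemma}\label{lem:adm}
A strongly connected subgraph that is not flat contains an admissible pair. So does a feasible pinned graph with at least one arc.
\end{lemma}
\begin{proof}
Consider the vertices of the subgraph that have the fewest pins. If an arc into one of them has $gK_u\neq K_v$, it gives an admissible pair. Otherwise this set is closed under taking predecessors, and the subgraph is flat.

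For the second statement, an arc whose tail has six pins gives an admissible pair. If there is no such arc, take a source strong component $X$ among the vertices with fewer than six pins. Then $\delta(X)=0$, so $X$ has pins. If $X$ were flat, it would have a nonzero kernel by Lemma~\ref{lem:orbit}(iv). So the first statement applies.
\end{proof}

\subsection{Flat blockers}\label{subsec:flat}
In this subsection the pinned graph is feasible, and $X$ is a minimal flat blocker of an admissible pair $(e,s)$, where $e=(u,v)$ has label $g$. Normalize $X$ at $v$, and write $H=H(X)$ and $K=K_v$.

\begin{lemma}\label{lem:flat}
We have $\delta(X)=1$, and $H$ is $D_2$ or a nontrivial cyclic rotation group. The space $K^\perp$ is the direct sum of two or three one-dimensional kernels. Each element of $\Omega\setminus K$ is annihilated by at most one of them.
\end{lemma}
\begin{proof}
Let $U$ be the blocking kernel. A whole eigenspace cannot annihilate $s$, so there is a pin $s_0\in P_v$. By Lemma~\ref{lem:orbit}(iv), $K^\perp$ is the direct sum of the kernels of $X$. Each nonzero kernel lies in an eigenspace of dimension at least two, since it annihilates $s_0$. As $s\notin K$, some kernel $U'$ does not annihilate $s$. By Lemma~\ref{lem:orbit}(iii) the characters of $U$ and $U'$ do not differ by $\det$, so (e2) determines $H$.

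If $\delta(X)\geq2$, then $H=\langle h\rangle$, $U\subseteq T_h$ and $U'\subseteq L_h$. By Lemma~\ref{lem:orbit}(ii) the pins of $X$ lie in $S(L_h)s_0$ and $s$ does not. This contradicts Lemma~\ref{lem:orbit}(v). So $\delta(X)=1$ and all kernels have dimension at most one.

The last assertion is clear if there are two nonzero kernels. If there are three, they lie in two-dimensional eigenspaces, which correspond to three eigenlines of $H$ in $\C^3$. A rotation preserving two of these lines preserves the third. So by Lemma~\ref{lem:orbit}(ii) an element annihilated by two kernels is annihilated by all three, and lies in $K$.
\end{proof}

In particular $\dim K\in\{3,4\}$. Hence $X$ has at least one arc, and both $e$ and the arcs of $X$ are ordinary.

\begin{lemma}\label{lem:reduce}
There is a feasible pinned graph with fewer arcs whose nonsingularity implies that of the given one.
\end{lemma}
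\begin{proof}
Put $\Lambda=gK_u$, so that $\dim\Lambda\geq\dim K$. We first find $b_0\in\Lambda\cap\LL$ such that either
\begin{description}
\item[(A)] no nonzero kernel annihilates $b_0$, or
\item[(B)] exactly one nonzero kernel $\C n$ annihilates $b_0$, $n$ has a zero in $\Omega\setminus K$, and $b_0$ is skew to some $a\in\Lambda\cap\ker n$.
\end{description}
We may assume that no element of $gP_u$ satisfies (A). Some nonzero kernel lies in a two-dimensional eigenspace, so the pins of $X$ lie in one orbit $\Gamma s_0$ with $s_0\in P_v$. The kernels are therefore defined over $\Bbbk(s_0)$, and $gP_u\subseteq\Gamma s_0$.

Suppose that three elements of $gP_u$ lie in $\Gamma^+s_0$. They are pairwise skew, so $\langle\cdot,\cdot\rangle$ has rank at least three on $\Lambda$. Thus $\Lambda\cap\LL$ is irreducible and spans $\Lambda$. A generic point $b_0$ of it is annihilated only by kernels that vanish on $\Lambda$, and hence on $s$. It is also outside the radical of $\Lambda$. So (A) or (B) holds.

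Otherwise some element of $gP_u$ lies outside $\Gamma^+s_0$. By Lemma~\ref{lem:orbit}(ii), such an element can only be annihilated by a kernel in a large eigenspace. Hence $H=\langle h\rangle$ and $\dim\Lambda\geq\dim K=4$. So $gP_u$ has two elements $b_0,a$ outside $\Gamma^+s_0$. They are skew, and they satisfy (B) with $n\in T_h$.

We next solve the equations of $X$. Since $H$ is Abelian, they split into copies of the scalar systems
\[
n_y(b_f)=\chi(\psi(f))^{-1}(\psi(f)n_x)(b_f)\qquad(f=(x,y)\in E(X)),
\]
with unknowns $n_y\in K^\perp$, one system for each character $\chi$ of $H$. For a connected $Y\subseteq X$, the families that satisfy the equations of $Y$ for all bars form a space $N_Y$. It is identified with a sum of kernels of $X$, and $\dim N_Y\leq\delta(Y)$ by feasibility. By Lemma~\ref{lem:rado} the equations are independent for generic bars, so the solution space has dimension $\delta(X)=1$.

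Now add the constraint $n_v(b_0)=0$. The hypothesis of Lemma~\ref{lem:rado} can fail only if $v\in V(Y)$, $\dim N_Y=\delta(Y)$, and $N_Y$ annihilates $b_0$. Then $N_Y=\C n$ and $\delta(Y)=1$. Minimality gives $Y=X$, and $\chi$ is the character $\chi_0$ of $n$. Hence for every other $\chi$ the solution does not vanish on $b_0$ at $v$. For $\chi_0$ the solution is the constant $n$.

Write $R=R_0\oplus R_1$ as a sum of $H$-modules, where $R_0$ is the $\chi_0^{-1}$-isotypic part in case (B) and $R_0=0$ in case (A). Let $\pi$ be the projection onto $R_0$. For generic bars on $X$, the solutions of the equations of $X$ are
\[
m=y_0\otimes n+m^1(y_1)\qquad(y_0\in R_0,\ y_1\in R_1),
\]
where $m^1(y_1)$ is linear in $y_1$, has values in $R_1$, and has value $y_1$ on $b_0$ at $v$.

Delete the arcs of $X$ and identify its vertices to one vertex $x$. In case (A), give $x$ six pins and delete $e$. The result is feasible, and the choice $b_e=b_0$ forces $m=0$ on $X$, as required.

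In case (B), put $\pi_e=\pi$ and give $x$ five pins spanning $\ker n$. This is possible because $\ker n$ is spanned by $K$ and the $H$-orbit of a zero of $n$ in $\Omega\setminus K$. The result is feasible. Indeed, a connected subgraph containing $x$ can have only $\C n$ as a nonzero kernel. In that case its preimage has the same value of $\delta$ and a kernel containing $n$.

Take generic bars for the new graph, and suppose that its system is nonsingular. Add a multiple of $a$ to the bar of $e$ to obtain a vector $t$ with $\langle b_0,t\rangle=0$. This does not change the equation of $e$. There is a curve $b(\epsilon)=b_0+\epsilon t+O(\epsilon^2)$ in $\LL$, and we use $b(\epsilon)$ as the bar of $e$ in the original graph. As $\epsilon\to0$, the $R_1$-component of the equation of $e$ tends to $y_1=0$. The $R_0$-component, divided by $\epsilon$, tends to
\[
n(t)\,y_0=\pi\,(g\cdot m_u)(t).
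\]
Any solution of the limit system is a solution for the new graph, and so is zero. Hence the original system is nonsingular for small $\epsilon\neq0$.
\end{proof}

\subsection{Existence of a reduction}\label{subsec:exist}
The next lemma is the core of the proof.

\begin{lemma}\label{lem:key}
After reversing some directed cycles of ordinary arcs, a feasible pinned graph with at least one arc has an admissible pair that is either not blocked or blocked by a flat subgraph.
\end{lemma}
\begin{proof}
Suppose not. Over all orientations obtainable in this way, choose an admissible pair $(e,s)$ and a blocker $X$ with kernel $U$. We take a large blocker if there is one, and subject to this we minimize $|V(X)|+|E(X)|$. Let $v$ be the head of $e$, and put $\nu=\delta(X)=\dim U$. By feasibility and minimality,
\begin{equation}\label{eq:min}
\delta(Y)\geq\nu\text{ for connected }Y\subseteq X,\text{ strictly if }v\in V(Y)\text{ and }Y\neq X.
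\end{equation}
An arc entering a source strong component of $X$ also enters $X$. By (\ref{eq:min}) this component contains $v$ and equals $X$. So $X$ is strongly connected. It is not flat, so it contains an admissible pair by Lemma~\ref{lem:adm}.

Given a subgroup $\Delta$, call a connected subgraph containing $v$ {\em thin} if it can be switched, at vertices other than $v$, so that its labels lie in $\Delta$ and its pins lie in $\Delta s$. We always regard a thin subgraph as switched in this way. A {\em collar} is a thin subgraph $Z\subseteq X$ that contains the heads of all arcs entering $X$ and has $\delta(Z)=\nu+1$. Exactly one arc of $X$ enters a collar.

\begin{claim}\label{claim:collar}
There is a subgroup $\Delta$ with the following properties.
\begin{enumerate}
\item[(a)] $X$ is not thin.
\item[(b)] $\Delta$ has a two-dimensional eigenspace, and $\Omega\cap{\rm span}(\Delta s)=\Delta s$. A subset of $\Delta s$ annihilated by a $\Delta$-translate of $U$ spans at most four dimensions.
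\item[(c)] Let $(e',s')$ be an admissible pair in $X$, possibly after reversing a directed cycle of ordinary arcs in $X$. Then some collar contains the head of $e'$ but not $e'$, and $s'\in\Delta s$.
\end{enumerate}
\end{claim}
\begin{proof}
Reversing a cycle in $X$ does not affect the choice of $(e,s)$ and $X$. Let $X'$ block $(e',s')$ with kernel $U'$, and let $Z$ be the component of $X\cap X'$ containing the head of $e'$. Viewed at this head, both $U$ and $U'$ annihilate $s'$ and the pins of $Z$. By modularity,
\[
\delta(Z)=\dim U+\dim U'-r,
\]
where $r$ is the sum of $\delta(X\cup X')$ and the values of $\delta$ on the other components of $X\cap X'$. Since $Z\neq X$, minimality implies the following.
\begin{quote}
$(*)$ The eigenspace of $H(Z)$ containing $U$ has no subspace of dimension at least $\delta(Z)$ that annihilates $s'$ and the pins of $Z$.
\end{quote}
In particular $r<\dim U'$. Every component of $X\cap X'$ has $\delta\geq\dim U'$, so $X\cap X'=Z$. We can therefore normalize $Z$, $X$ and $X'$ simultaneously.

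Suppose that the characters of $U$ and $U'$ agree on $H(Z)$. Then $U\cap U'$ lies in a kernel of $X\cup X'$. Hence $\delta(Z)\leq\dim(U+U')$, contrary to $(*)$. If they differ by $\det$, Lemma~\ref{lem:orbit}(iii) lets us replace $U'$ and reach the same contradiction. So by (e2), $H(Z)$ is $D_2$ or a nontrivial cyclic rotation group.

If $X$ is a large blocker, then (e1) gives $H(Z)=H(X)=\langle h\rangle$, $U\subseteq T_h$ and $U'\subseteq L_h$. Otherwise there are no large blockers, and $U,U'$ lie in two-dimensional eigenspaces $L,L'$ of $H(X),H(X')$. In both cases $\dim U'=1$, so $r=0$ and $\delta(Z)=\nu+1$. Since $\delta(X\cup X')=0$, every arc entering $X$ belongs to $X'$ and has its head in $Z$. Thus $v\in V(Z)$, we may normalize at $v$, and $U'$ annihilates $s$. Moreover, $X\cup X'$ has no nonzero kernel.

In the large case put $\Delta=S(L_h)$, which does not depend on $(e',s')$. By Lemma~\ref{lem:orbit}(ii), the pins of $Z$ and $s'$ lie in $\Delta s$, which proves (c). If $X$ were thin, $U'$ would lie in a kernel of $X\cup X'$, so (a) holds. Property (b) holds because the zeros of $U'\subseteq L_h$ in $\Omega$ are $\Delta s$, while $\Delta$ preserves $T_h$.

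In the other case put $\Delta=S(L)\cap S(L')$. Again the labels of $Z$ lie in $\Delta$, and its pins and $s'$ lie in $\Delta s$. Neither of $S(L),S(L')$ contains the other, since otherwise $U$ or $U'$ would lie in a kernel of $X\cup X'$. For the same reason $X$ is not thin. One of $L,L'$ is a whole eigenspace of $H(Z)$, so $\Delta$ is a rotation group. It has different characters on $L$ and $L'$, so it is cyclic or $D_2$. There are three possibilities.
\begin{itemize}
\item $H(Z)=\langle h\rangle$. The transverse parts of $\Delta s$ span at most two dimensions. Since $\delta(Z)=2$, this makes $Z$ a large blocker of $(e',s')$, a contradiction.
\item $H(Z)$ is cyclic of order at least three. One of $L,L'$ corresponds to a non-real line of $\C^3$. Its group $S(\cdot)$ consists of the rotations about the axis of $H(Z)$ and is contained in the other group, a contradiction.
\item $H(Z)=\Delta=D_2$. Then $S(L)$ and $S(L')$ are dihedral groups larger than $D_2$ with perpendicular principal axes. So $\Gamma^+$ is octahedral and $\Delta$ is its normal subgroup of order four.
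\end{itemize}
Thus $\Delta$ is again independent of $(e',s')$. Property (b) follows from Lemma~\ref{lem:orbit}(ii) and $\dim{\rm span}(\Delta s)=3$.
\end{proof}

\begin{claim}\label{claim:union}
The union of two collars $Z_1,Z_2$ is a collar.
\end{claim}
\begin{proof}
By (\ref{eq:min}), the component of $Z_1\cap Z_2$ containing $v$ has $\delta\geq\nu+1$, and $\delta(Z_1\cup Z_2)\geq\nu$. So any other component has $\delta\leq1$, and it contains a pin by (b) and feasibility. Compare the switchings that make $Z_1$ and $Z_2$ thin. They differ by an element of $\Delta$ at $v$, and also at every common vertex with a pin, because $\Gamma$ acts freely on $\Omega$. By connectivity they differ by elements of $\Delta$ throughout $Z_1\cap Z_2$. Hence $Z_1\cup Z_2$ is thin, and is not $X$. Now (\ref{eq:min}) and modularity give $\delta(Z_1\cup Z_2)=\nu+1$.
\end{proof}

Choose a collar $Z$ that is maximal subject to the condition that some arc of $E(X)\setminus E(Z)$ has an end with a pin. One exists by (c). Let $(e',s')$ be as in (c), with $e'\notin E(Z)$. By Claim~\ref{claim:union} and maximality, the collar given by (c) is contained in $Z$. Together with (b) this shows that
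\begin{equation}\label{eq:outside}
\begin{array}{l}
\text{if an arc $(y,y')\in E(X)\setminus E(Z)$ with label $g$ gives an admissible pair,}\\
\text{then $y'\in V(Z)$ and $gP_y\subseteq\Delta s$.}
\end{array}
\end{equation}
Let $f$ be the arc of $X$ entering $Z$, and put $Y=V(X)\setminus V(Z)$. Every vertex of $Y$ reaches the tail of $f$ inside $Y$.

By (b), the vertices of $Z$ have at most four pins. Suppose that a vertex of $Y$ has five. On a directed path from it to $Z$, the first arc along which the number of pins drops gives an admissible pair. This contradicts (\ref{eq:outside}) and (b). So all arcs of $X$ are ordinary. Each of them lies on a directed cycle of $X$, so (\ref{eq:outside}) holds for both directions of every edge of $E(X)\setminus E(Z)$.

Direct such an edge from an end with at least as many pins as the other. Either it is flat, or (\ref{eq:outside}) applies. Hence the edges inside $Y$ are flat, and all vertices of $Y$ have the same number of pins. If $Y\neq\emptyset$ this number is positive, since otherwise no edge of $E(X)\setminus E(Z)$ would have an end with a pin. Every edge between $Y$ and $Z$ carries the pins of its end in $Y$ into $\Delta s$, by (\ref{eq:outside}) or by flatness and (b). So we can switch the vertices of $Y$ to bring all their pins into $\Delta s$.

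Now every edge of $E(X)\setminus E(Z)$ carries some element of $\Delta s$ into $\Delta s$. This also holds if $Y=\emptyset$, when $f$ is the only such edge. All their labels therefore lie in $\Delta$. So $X$ is thin, contrary to (a).
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:pinned} and~\ref{thm:free}}
\begin{proof}[Proof of Theorem~\ref{thm:pinned}]
Use induction on the number of arcs. If there are none, then $K_v=W$ for every $v$. Otherwise apply Lemma~\ref{lem:key}, followed by a move or by Lemma~\ref{lem:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Suppose that $\tilde G$ is $\Gamma$-independent. Let $F$ be connected, and let $X$ be a component of its preimage, with stabilizer $H$. Then $\mob_{X,H}$ is $6|V(F)|-|F|$ times the regular character, minus the character of $W^*$. It is a character, so (e3) gives (\ref{eq:count}).

Conversely, assume (\ref{eq:count}). Orient $G$ with in-degrees at most six, and add distinct pins $c_i$ until each vertex has in-degree $6-|P_v|$. The result is feasible by Proposition~\ref{prop:pins}. Theorem~\ref{thm:pinned} for the regular representation shows that the equations (\ref{eq:motion}) are independent for generic symmetric bars.
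\end{proof}

\section{Fixed Bodies and Bars}\label{sec:fixed}
The necessity in Theorem~\ref{thm:iso} was noted in Section~1. Throughout this section we assume (m1) and (m2). Since $|E(\tilde G)|=6|V(\tilde G)|-6$, it suffices to find a symmetric framework that is stress-free, or one whose motions are all constant.

\subsection{Reductions}
Part (a) of the next lemma is essentially due to~\cite{gsw}.

\begin{lemma}\label{lem:fixed}
\begin{enumerate}
\item[(a)] A rotation of order at least four fixes exactly one vertex. A half-turn fixes either one vertex and no edge, or no vertex and two edges, which it reverses. No other nonidentity element fixes an edge.
\item[(b)] If $\Gamma$ is non-Abelian and fixes no vertex, then $\Gamma$ is $C_{3v}$, $D_3$, $D_{3h}$, $D_{3d}$ or $T$. For $T$, no half-turn fixes a vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (m1), $e_\gamma=(1+\det\gamma)(\tr\gamma)(v_\gamma-1)$. The coefficient is $0$ for improper elements and rotations of order three, and $-2$ for half-turns. A cyclic rotation group of order at least four has a generator with positive coefficient, so it fixes a vertex. It also has an element with negative coefficient, so it fixes at most one.

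(b) If $z$ is the only vertex fixed by a subgroup, then the normalizer of that subgroup fixes $z$. Suppose that a rotation of order at least four fixes $z$. If $\Gamma^+$ is cyclic or dihedral, it follows that $\Gamma^+$ fixes $z$. If $\Gamma^+$ is octahedral or icosahedral, the stabilizer of $z$ contains a maximal subgroup $D_4$ or $D_5$ together with the centralizers of its half-turns. So again $\Gamma^+$ fixes $z$. Then $\Gamma$ fixes $z$, a contradiction.

Hence $\Gamma^+$ is $C_3$, $D_2$, $D_3$ or $T$. If it is $D_2$ or $T$, then $D_2$ is normal in $\Gamma$, and the same argument shows that no half-turn fixes a vertex. The centralizer of a half-turn then acts freely on the four ends of its two fixed edges. So it has order at most four, which excludes $D_{2d}$, $T_h$ and $T_d$.
\end{proof}

The bar of an edge reversed by a half-turn $h$ may be any line meeting the axis of $h$ at a right angle. The annihilator of these lines is $L_h$.

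\begin{lemma}\label{lem:scalar}
Let $X$ be an $H$-invariant subgraph and $\chi$ a one-dimensional character of $H$. For a generic $H$-symmetric framework on $X$, the rows of the $\chi$-block of (\ref{eq:motion}) are independent.
\end{lemma}
\begin{proof}
The block has one row for each edge orbit whose stabilizer lies in $\ker\chi$. Take a set $F$ of such orbits. A family $(M_v)$ of type $\chi$ that satisfies their equations for all allowed bars is constant along their edges. For an edge reversed by $h$ this holds because $M_u-M_v=(1-h)M_u$ lies in $T_h\cap L_h=0$. The possible rows for $F$ therefore span a space of dimension
\[
|F|+\sum_{X'}(\mob_{X',H'},\chi).
\]
Here $X'$ runs over representatives of the orbits of components formed by $F$, $H'$ is the stabilizer of $X'$, and $(\cdot,\cdot)$ is the inner product of characters. Apply (m2) and Lemma~\ref{lem:rado}.
\end{proof}

This proves Theorem~\ref{thm:iso} for Abelian groups.

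\begin{lemma}\label{lem:blow}
Suppose that every nontrivial rotation in the stabilizer $S$ of a vertex $y$ has order three. Then the orbit of $y$ can be replaced by a free orbit so that (m1) and (m2) are preserved, and so that $\tilde G$ is $\Gamma$-isostatic if the new graph is.
\end{lemma}
\begin{proof}
The character of $W$ vanishes on $S\setminus\{1\}$, so $|S|$ divides six. Take one vertex with three loops labeled by an involution if $|S|=2$, four loops labeled by a generator if $|S|=3$, and three loops of order two and two of order three if $|S|=6$. By Theorem~\ref{thm:free}, its covering graph $C$ is $S$-isostatic. Replace $y$ by $C$, and extend equivariantly. The ends of edges at $y$ are permuted freely by $S$, so they can be attached to $C$ equivariantly.

The mobility count of a subgraph of the new graph is that of its image in $\tilde G$, plus characters induced from the counts of its intersections with the copies of $C$. This gives (m1) and (m2). Finally, a motion of a framework on $\tilde G$ lifts to the new graph when the common bars are the same.
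\end{proof}

\subsection{Proof of Theorem~\ref{thm:iso}}
By Lemmas~\ref{lem:fixed} and~\ref{lem:scalar}, three cases remain.

\medskip
\noindent(Case 1) Suppose that $\Gamma$ fixes a vertex $z$. By Lemma~\ref{lem:fixed}(a), $\Gamma$ acts freely on the edges, and Lemma~\ref{lem:blow} applies to every other vertex. So we may assume that $\Gamma$ acts freely on $\tilde G-z$. Its quotient satisfies (\ref{eq:count}) by (m2), as in the proof of Theorem~\ref{thm:free}. Regard each orbit of edges at $z$ as a pin. Condition (m2) for subgraphs containing $z$, together with (m1), gives the hypothesis of Proposition~\ref{prop:pins}. By Theorem~\ref{thm:pinned}, every motion of a generic symmetric framework with $M_z=0$ is zero.

\medskip
\noindent(Case 2) Suppose that $\Gamma$ is $C_{3v}$, $D_3$, $D_{3h}$ or $D_{3d}$. There is a $\Gamma$-invariant set $B$ of six real lines forming a basis of $W$. For $C_{3v}$ take the orbit of a generic line, which spans $W$ by Lemma~\ref{lem:orbit}(iv). For $D_{3h}$ and $D_{3d}$, take the third axis as principal axis and the first as a half-turn axis, and use the orbit of the line $(0,1,1;0,-1,1)$. For $D_3$ use the same set as for $D_{3h}$. In the last three cases the stabilizer of each line is generated by a half-turn that reverses it.

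Thus $W$ is the permutation representation on $B$ tensored with a character $\varepsilon:\Gamma\to\{\pm1\}$ that is $-1$ on half-turns. Let $G_0$ be $\tilde G$ without the edges fixed by half-turns, and let $Q=(G_0\times B)/\Gamma$. Each edge orbit of $G_0$ gives six edges of $Q$. For a set $F$ of such orbits, these edges have rank
\[
\sum_{X'}\bigl(|(V(X')\times B)/H'|-|B/H'|\bigr)=|F|+\sum_{X'}(\mob_{X',H'},\varepsilon)\geq|F|
\]
in the graphic matroid, with $X',H'$ as in Lemma~\ref{lem:scalar}. By Lemma~\ref{lem:rado} we can choose one edge of $Q$ for each orbit so as to obtain a forest. By (m1) it has $|V(Q)|-|B/\Gamma|$ edges.

This choice assigns a line of $B$ equivariantly to each edge of $G_0$. The spanning subgraph $G_\ell$ formed by the edges assigned to $\ell$ has connected quotient by the stabilizer of $\ell$. So $G_\ell$ is connected unless this stabilizer is $\langle h\rangle$ for a half-turn $h$ that fixes no vertex. In that event, any edge reversed by $h$ makes $G_\ell$ connected. The six edges fixed by half-turns then form a $\Gamma$-set isomorphic to $B$, and we assign them to $B$ accordingly. Place each bar on its line. For any motion, $M_v(\ell)$ is independent of $v$ for each $\ell\in B$, so the motion is constant.

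\medskip
\noindent(Case 3) Suppose that $\Gamma=T$ and no half-turn fixes a vertex. By Lemma~\ref{lem:blow} we may assume that $\Gamma$ acts freely on the vertices. The six edges fixed by half-turns form one orbit, represented by an edge from $(1,u)$ to $(h,u)$. The quotient $(G,\psi)$ of the other edges satisfies (\ref{eq:count}) and has $6|V(G)|-1$ edges.

By Lemma~\ref{lem:scalar} we need only treat $R=\C^3$. Let $\xi$ be the coordinate along the axis of $h$. The fixed edges contribute the single equation $\xi m_u(b)=0$, where $b$ meets this axis at a right angle. The equations (\ref{eq:system}) of $G$, without pins, are independent for generic bars by Theorem~\ref{thm:free}. So we are done unless
\begin{equation}\label{eq:dead}
\xi m_u\in L_h\text{ for every solution $m$, whenever these equations are independent.}
\end{equation}
Assume (\ref{eq:dead}), and write $\Delta=D_2$.

For $T$ there are no flat blockers. Indeed, in Lemma~\ref{lem:flat}, if $H=C_3$ or $D_2$ then $S(L)=H$ for each eigenspace $L$, which forces $s\in K$. If $H=\langle h'\rangle$, then the pins lie in one $\Delta$-orbit and the kernel in $T_{h'}$ has dimension at least two. So, starting with one pin $c$ at $u$, Proposition~\ref{prop:pins} and Lemma~\ref{lem:key} give a sequence of moves that uses every edge. Direct the edges and choose the bars according to these moves. Let $P_y\subseteq\Gamma c$ be the final basis at $y$. For each $x\in\C^3$, the solution with $m_u(c)=x$ is given by
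\[
m_y(\gamma c)=\gamma x\qquad(\gamma c\in P_y).
\]

The set $\Gamma c$ splits into three $\Delta$-orbits, each spanning three dimensions. Up to sign, $\xi\gamma x$ is one of the three coordinates of $x$, according to the orbit of $\gamma c$. If $P_u$ met all three orbits, then $x\mapsto\xi m_u$ would be injective, contrary to (\ref{eq:dead}). So $P_u\subseteq O_1\cup O_2$ for two orbits $O_1,O_2$. Fix $x\neq0$ such that $\xi\gamma x=0$ exactly when $\gamma c\in O_1\cup O_2$, and let $m$ be the corresponding solution.

Let $A$ be a maximal connected subgraph containing $u$ that can be switched, away from $u$, to have labels in $\Delta$ and all $P_y\subseteq O_1\cup O_2$. The elements of $\Delta$ sum to zero on both $W$ and $\C^3$. Hence on $A$ every $m_y$ is the same $\Delta$-equivariant map, namely the one sending $\gamma c$ to $\gamma x$ on $O_1\cup O_2$. So $m$ remains a solution when the bars of $A$ are changed.

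There are $q=6|V(A)|-|E(A)|-1$ arcs entering $A$. Let $f=(y,w)$ be one, with label $g$. By maximality $gP_y\not\subseteq O_1\cup O_2$, so $n_f=\xi(m_w-g\cdot m_y)$ is nonzero. It vanishes on the at least three elements of $gP_y$ in $O_1\cup O_2$, and one of these is skew to $b_f$. Thus $n_f(t_f)\neq0$ for some tangent vector $t_f$ to $\LL$ at $b_f$.

Let $m^f$ be the derivative of the solution with $m_u(c)=x$ as $b_f$ moves in the direction $t_f$. It satisfies $m^f_u(c)=0$ and the equations of all arcs other than $f$, and $\xi m^f_u\in L_h$ by (\ref{eq:dead}). By induction along the moves, $m^f$ vanishes on every pin created before $f$ is used, while $\xi m^f_w(b_f)=-n_f(t_f)\neq0$. So the $q$ families $(\xi m^f_y)_{y\in V(A)}$ are linearly independent. They remain independent when the bars of $A$ are made generic.

These families solve the equations of $A$ in the block of the character $\chi$ by which $\Delta$ acts on $\xi$. So does a constant $n\in L_h$ with $n(c)\neq0$. By Lemma~\ref{lem:scalar} the solution space has dimension $q+1$, so these solutions span it. Each of them has its value at $u$ in $L_h$. The equation of the fixed edge is therefore implied by those of $A$ in this block. Since $\chi(h)=1$, this contradicts Lemma~\ref{lem:scalar} for the $\Delta$-invariant subgraph formed by $A$ and the fixed edge. The proof is complete. \qed

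\section{Checking the Counts}
Fix $\Gamma$. The count (\ref{eq:count}) can be tested by enumerating circuits of count matroids, as in~\cite[Section~5]{it}, or directly as follows.
\begin{enumerate}
\item Orient $G$ with in-degrees at most six. If this is impossible, then (\ref{eq:count}) fails.
\item For each set $D$ of at most five arcs, test (\ref{eq:count}) on every strong component of $G-D$ that has an arc.
\end{enumerate}
To see that this is correct, let $F$ violate (\ref{eq:count}). Then $6|V(F)|-|F|\leq5$, so the set $D$ of arcs entering $F$ has at most five members. A source strong component $F'$ of $F$ is a strong component of $G-D$, and $6|V(F')|-|F'|\leq6|V(F)|-|F|$. Since $\alpha$ is monotone, $F'$ also violates (\ref{eq:count}).

Apart from (m1), the proof of Theorem~\ref{thm:iso} uses (m2) only through the count (\ref{eq:count}), the existence of an orientation, and a bounded number of applications of Lemma~\ref{lem:rado}. Each of the last is a linear matroid intersection problem. These tests are necessary by (m2), and the proof shows that together they are sufficient. Hence $\Gamma$-isostaticity can also be decided in deterministic polynomial time.

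Our arguments rely on the small list of eigenspaces in (e1)--(e3). We do not know whether Theorem~\ref{thm:iso} remains true in higher dimensions.

\begin{thebibliography}{99}

\bibitem{ckst}
{\scshape J.~Cruickshank, Cs.~Kir\'aly, B.~Schulze, and S.~Tanigawa},
On unique realisations of graphs under symmetry constraints,
arXiv:2611.32559, (2026).

\bibitem{dns}
{\scshape O.~Durand de Gevigney, V.-H.~Nguyen, and Z.~Szigeti},
Matroid-based packing of arborescences,
{\it SIAM J.~Discrete Math.}, (2013) \textbf{27}, 567--574.

\bibitem{gf}
{\scshape S.~D.~Guest and P.~W.~Fowler},
A symmetry-extended mobility rule,
{\it Mech.~Mach.~Theory}, (2005) \textbf{40}, 1002--1014.

\bibitem{gsw}
{\scshape S.~D.~Guest, B.~Schulze, and W.~Whiteley},
When is a symmetric body-bar structure isostatic?,
{\it Int.~J.~Solids Struct.}, (2010) \textbf{47}, 2745--2754.

\bibitem{hakimi}
{\scshape S.~L.~Hakimi},
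On the degrees of the vertices of a directed graph,
{\it J.~Franklin Inst.}, (1965) \textbf{279}, 290--308.

\bibitem{it}
{\scshape R.~Ikeshita and S.~Tanigawa},
Count matroids of group-labeled graphs,
{\it Combinatorica}, (2018) \textbf{38}, 1101--1127; arXiv:1507.01259.

\bibitem{kt}
{\scshape N.~Katoh and S.~Tanigawa},
Rooted-tree decompositions with matroid constraints and the infinitesimal rigidity of frameworks with boundaries,
{\it SIAM J.~Discrete Math.}, (2013) \textbf{27}, 155--185.

\bibitem{lovbranch}
{\scshape L.~Lov\'asz},
On two minimax theorems in graph,
{\it J.~Combin.~Theory Ser.~B}, (1976) \textbf{21}, 96--103.

\bibitem{lovflats}
{\scshape L.~Lov\'asz},
Flats in matroids and geometric graphs,
{\it Combinatorial Surveys}, Academic Press, (1977), 45--86.

\bibitem{rado}
{\scshape R.~Rado},
A theorem on independence relations,
{\it Quart.~J.~Math.}, (1942) \textbf{13}, 83--89.

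\bibitem{st}
{\scshape B.~Schulze and S.~Tanigawa},
Linking rigid bodies symmetrically,
{\it European J.~Combin.}, (2014) \textbf{42}, 145--166.

\bibitem{t}
{\scshape S.~Tanigawa},
Matroids of gain graphs in applied discrete geometry,
{\it Trans.~Amer.~Math.~Soc.}, (2015) \textbf{367}, 8597--8641.

\bibitem{tay}
{\scshape T.-S.~Tay},
Rigidity of multi-graphs I: linking rigid bodies in $n$-space,
{\it J.~Combin.~Theory Ser.~B}, (1984) \textbf{36}, 95--112.

\bibitem{w}
{\scshape W.~Whiteley},
The union of matroids and the rigidity of frameworks,
{\it SIAM J.~Discrete Math.}, (1988) \textbf{1}, 237--255.

\end{thebibliography}
\end{document}
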